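\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\op{{\rm op}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}}
\def\cE{{\mathcal E}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\inn{{\rm in}}
\def\out{{\rm out}}

\numberwithin{equation}{section}

\begin{document}

\title[Chiral kinetic theory across the conical crossing]{Chiral kinetic theory and its anomaly across the conical crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral kinetic theory predicts the first semi-classical correction to the motion of Weyl fermions in an electromagnetic field, with a source at zero momentum which accounts for the chiral anomaly. We derive the kinetic equation from the Weyl equation, crossing included, for almost every smooth field and on arbitrary bounded time intervals. The source is computed exactly: besides the anomaly, it contains a Landau--Zener term of the same order.
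\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Weyl equation
\begin{equation}\label{eq:weyl}
i\eps\partial_t\psi=\left(\sigma\cdot\hat p+\phi(t,x)\right)\psi,\qquad \hat p=-i\eps\nabla_x-A(t,x),\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\psi$ takes values in $\C^2$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The potentials are real and smooth, and all their derivatives of order at least one are bounded. We write $F=(E,B)$ with $E=-\nabla\phi-\partial_tA$ and $B={\rm curl}\,A$, and we denote the propagator by $U(t,s)$. A gas of independent fermions is described by
$$\gamma^\eps(t)=U(t,0)\,\gamma^\eps_0\,U(0,t),$$
where the operators $\gamma_0^\eps$ are self-adjoint and uniformly bounded on $L^2(\R^3,\C^2)$. For a matrix-valued function $q$ of $z=(x,p)\in\R^6$, we use the gauge covariant quantization (see \cite{MP})
$$\op_t(q)\psi(x)=\frac1{(2\pi\eps)^3}\int {\rm e}^{\frac i\eps (x-y)\cdot\left(p+\int_0^1A(t,y+s(x-y))ds\right)}q\Big(\frac{x+y}2,p\Big)\psi(y)\,dy\,dp .$$
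The Wigner function $W^\eps(t)$ is the matrix-valued distribution given by
$$\langle W^\eps(t),q\rangle=\int\tr(W^\eps(t)q)\,dz=(2\pi\eps)^3\,\Tr\left(\gamma^\eps(t)\op_t(q)\right).$$

The matrix $\sigma\cdot p$ has eigenvalues $\pm|p|$ and eigenprojectors $\Pi_\pm=\frac12(1\pm\sigma\cdot\omega)$, where $\omega=p/|p|$. The eigenvalues cross on $S=\{p=0\}$. At leading order, the occupation numbers $f_\pm$ of the two modes are transported by the vector fields
$$V_\pm=(\pm\omega,\;E\pm\omega\times B).$$
Chiral kinetic theory, introduced by Son and Yamamoto \cite{SY1,SY2} and by Stephanov and Yin \cite{StY}, concerns the next order. It involves the Berry curvature and the magnetic energy,
$$b=\frac{p}{2|p|^3},\qquad \mu=-\frac{\omega\cdot B}{2|p|},$$
through the equations $\dot x=\nabla_p(\pm|p|+\eps\mu)\pm\eps\,\dot p\times b$ and $\dot p=E-\eps\nabla_x\mu+\dot x\times B$. To first order these read $\dot z=V_\pm+\eps Y_\pm$, with
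$$Y_\pm=(w_\pm,\;w_\pm\times B-\nabla_x\mu),\qquad w_\pm=(b\cdot B)\,\omega\pm E\times b .$$
The prediction is that the density $\rho_+=(1+\eps\, b\cdot B)f_+$ obeys
\begin{equation}\label{eq:SY}
\partial_t\rho_++{\rm div}_z\left((V_++\eps Y_+)\rho_+\right)=2\pi\eps\,(E\cdot B)\,f_+\,\delta_{p=0}.
\end{equation}
The right-hand side is the chiral anomaly. This equation is widely used for Weyl semimetals and relativistic plasmas, and there are many formal derivations of it (see the review \cite{HPWY}). As pointed out in \cite{StY}, however, the anomaly sits exactly where the adiabatic expansion behind \eqref{eq:SY} fails.

\medskip

To our knowledge, no derivation valid across $S$ has been given. First order corrections with Berry curvature are justified in \cite{PST,ST} for {\it isolated} eigenvalues. For conical crossings, wave packets are studied in \cite{Ha}, normal forms in \cite{CdV}, and Landau--Zener formulae for two-scale Wigner measures in \cite{FG,Fe}. The transitions described there occur at leading order, for states concentrated on the trajectories which meet the crossing. For a gas, these trajectories form a null set. The transitions are then of order $\eps$, and they must be separated from the Berry corrections, which have the same size and are singular on $S$. The anomaly itself has been established for the total charge by an index theorem \cite{BS}, and for the quadratic response of lattice models \cite{GMP}. These results do not describe the distribution in phase space.

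\medskip

Let us fix the class of initial data. We assume that there are bounded functions $f^0_\pm$, smooth outside $S$, such that
\begin{equation}\label{H1}
\forall\chi\in C_0^\infty(\R^6\setminus S),\qquad \left\|\gamma_0^\eps\,\op_0(\chi)-\op_0\left(\chi(f^0_+\Pi_++f^0_-\Pi_-)\right)\right\|\longrightarrow0 .
\end{equation}
A {\it trajectory} is an integral curve of $V_\pm$ in $\R^6\setminus S$, and $\Phi^{t,s}_\pm$ is the flow from time $s$ to time $t$. The domain $\cO_\pm(t)$ of $\Phi_\pm^{0,t}$ is open and of full measure (Lemma~\ref{lem:vol}). We set
$$f_\pm(t)=f_\pm^0\circ\Phi_\pm^{0,t}.$$
Fix a smooth function $\theta$ on $\R^3$, equal to $0$ for $|p|\le1$ and to $1$ for $|p|\ge2$, and put $\theta_\eps(p)=\theta(p/\sqrt\eps)$. The quantum densities of the two modes are
\begin{equation}\label{def:rho}
\rho^\eps_\pm=\theta_\eps\,\tr\left(W^\eps\Big(\Pi_\pm\pm\frac\eps2\,b\cdot B\Big)\right).
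\end{equation}
The cut-off only serves to give a meaning to the product. By \eqref{eq:bound} below, another choice of $\theta$ changes $\rho_\pm^\eps$ by $O(\eps^{3/2})$, and $\rho^\eps_++\rho^\eps_-=\tr W^\eps+O(\eps^{3/2})$ as distributions.

The Lorentz invariants $\cE\ge0$ and $\cB\in\R$ of the field are defined by
$$(\cE+i\cB)^2=|E|^2-|B|^2+2i\,E\cdot B .$$
Thus $\cE>0$ if and only if $E\cdot B\neq0$ or $|E|>|B|$. When $\cE(t,x)>0$, each mode has exactly one trajectory which tends to $(x,0)$ as time increases to $t$ (Lemma~\ref{lem:ray}). We call it the {\it incoming ray}. A point $(t,x)$ is {\it regular} if $t>0$, $\cE(t,x)>0$, and both incoming rays are defined on $[0,t)$, which means that they have not met $S$ before. We then denote by $f_\pm^{\inn}(t,x)$ the value of $f_\pm$ on the incoming ray, and we set
\begin{equation}\label{def:C}
\cC=\pi\,(E\cdot B)\left(f^\inn_++f^\inn_-\right)+\pi\,\Gamma\left(f^\inn_--f^\inn_+\right),\qquad \Gamma=\cE\cB\coth\frac{\pi\cB}{\cE},
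\end{equation}
with $\Gamma=\cE^2/\pi$ when $\cB=0$. Our first result is the kinetic equation.

\begin{theorem}\label{theo1}
Assume \eqref{H1}. Let $\Omega\subset(0,\infty)\times\R^3$ be an open set in which almost every point is regular. Then
\begin{equation}\label{eq:main}
\partial_t\rho_\pm^\eps+{\rm div}_z\left((V_\pm+\eps Y_\pm)\rho^\eps_\pm\right)=\pm\,\eps\,\cC\,\delta_{p=0}+o(\eps)\quad\text{in }{\mathcal D}'(\Omega\times\R^3).
\end{equation}
\end{theorem}

\begin{remark}
We have $\cC=2\pi(E\cdot B)f_+^\inn+\pi(\Gamma+E\cdot B)(f^\inn_--f^\inn_+)$ and $\Gamma>|E\cdot B|$. Hence the source in \eqref{eq:SY} is the correct one if and only if $f_+^\inn=f_-^\inn$. This covers the case $f_\pm^\inn=1$ emphasized in \cite{StY}. For constant fields, the two terms of \eqref{def:C} are known in physics: they are the spectral flow of Nielsen and Ninomiya \cite{NN} and the pair creation rate of Nikishov \cite{Ni}, the latter with a Pauli blocking factor (see \cite{SFWR}).
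\end{remark}

The hypothesis of Theorem~\ref{theo1} holds for almost every field, in the following sense. Choose $E_n\in C_0^\infty(\R,\R^3)$, $n\in\N$, with $\sum_n\|E_n\|_{C^k}<\infty$ for all $k$. Assume that, for each open interval $J$ with rational endpoints, the $E_n$ supported in $J$ span a dense subspace of $C_0(J,\R^3)$. Such a sequence may be taken arbitrarily small. Let $\xi_n$ be independent and uniformly distributed in $[-1,1]$.

\begin{proposition}\label{prop:generic}
Let $(E,B)$ be any field as above. Almost surely, almost every point of $(0,\infty)\times\R^3$ is regular for the field $\left(E+\sum_n\xi_nE_n(t),\,B\right)$.
\end{proposition}

Equation \eqref{eq:main} does not by itself determine $\rho^\eps_\pm$ up to $o(\eps)$, because the flow does not preserve smooth test functions. The regularity which survives is described next. Let $T>0$, let $a^T\in C_0^\infty(\R^6)$ be supported in $\{|x|\le R\}$, and set
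$$K=\{(t,x):\;0\le t\le T,\;|x|\le R+T-t\}.$$

\begin{proposition}\label{prop:flow}
Assume that $\cE>0$ on $K$. Then $a^T\circ\Phi_\pm^{T,t}$ extends to a continuous, compactly supported function $a_\pm$ on $[0,T]\times\R^6$. It satisfies $a_\pm\in W^{1,8}$ and $\nabla_z\nabla_{t,z}a_\pm\in L^{5/3}$, and $a_\pm(t)\in W^{1,8}\cap W^{2,5/3}(\R^6)$ for each $t$.
\end{proposition}

This is enough to show that the quantum densities have a first order expansion, given by the Duhamel formula for \eqref{eq:main}.

\begin{theorem}\label{theo2}
Assume that $\cE>0$ on $K$ and that almost every point of $K$ is regular. Assume \eqref{H1}, and that $\rho_\pm^\eps(0)=f_\pm^0+\eps\rho^1_\pm+o(\eps)$ in $L^1_{\rm loc}(\R^6)$. Then
\begin{multline*}
\lim_{\eps\to0}\frac1\eps\left\langle\rho_\pm^\eps(T)-f_\pm(T),a^T\right\rangle=\int\rho_\pm^1\,a_\pm(0)\,dz\\
+\int_0^T\!\!\int f_\pm\,Y_\pm\cdot\nabla_za_\pm\,dz\,dt\;\pm\int_K\cC(t,x)\,a_\pm(t,x,0)\,dx\,dt .
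\end{multline*}
\end{theorem}

Both assumptions on the data hold for $\gamma_0^\eps=\op_0(\theta_\eps(f_+^0\Pi_++f_-^0\Pi_-))$ whenever $f^0_\pm$ are bounded with all their derivatives. They also hold for the Dirac sea if $A(0,\cdot)=0$. By Proposition~\ref{prop:generic}, if $|E\cdot B|$ is bounded from below, Theorem~\ref{theo2} applies for all $T$ and $a^T$ to almost every small perturbation of the field.

\begin{remark}
We make no claim when a set of rays of positive measure meets $S$ twice, as happens in a uniform oscillating electric field of fixed direction. Interference between successive transitions is expected there. Sets of positive measure on which $\cE=0$ are not covered either.
\end{remark}

\noindent{\bf Organization of the paper}: Section~\ref{sec:scheme} reduces Theorem~\ref{theo1} to three propositions, which are proved in Sections~\ref{sec:leading}, \ref{sec:kinetic} and~\ref{sec:source}. Section~\ref{sec:flow} is purely classical; it contains the construction of the rays and the proofs of Propositions~\ref{prop:generic} and~\ref{prop:flow}. Theorem~\ref{theo2} is obtained in Section~\ref{sec:prop}.

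\section{Outline of the proof of Theorem~\ref{theo1}}\label{sec:scheme}

Throughout, $\delta=\sqrt\eps$. For a fixed large integer $n_0$ we set
$$\|q\|_\eps=\sum_{|\alpha|\le n_0}\|(\delta\partial_z)^\alpha q\|_{L^1(\R^6)}.$$
The boundedness of $\gamma^\eps$ and Lemma~\ref{lem:trace} give
\begin{equation}\label{eq:bound}
|\langle W^\eps(t),q\rangle|\le C\|q\|_\eps .
\end{equation}
We say that $q^\eps\to q$ {\it tamely} if $q^\eps\to q$ in $L^1$ and $(\delta\partial_z)^\alpha q^\eps\to0$ in $L^1$ for $1\le|\alpha|\le n_0$. This notion is used on $\R^6$ and on $[0,T]\times\R^6$.

\subsection{First step, the leading term}
Set $f=f_+\Pi_++f_-\Pi_-$.

\begin{proposition}\label{prop:1}
Let $t\ge0$. For $\chi\in C_0^\infty(\cO_\pm(t))$,
\begin{equation}\label{eq:normconv}
\left\|\gamma^\eps(t)\op_t(\chi\Pi_\pm)-\op_t(\chi f_\pm(t)\Pi_\pm)\right\|\longrightarrow0 .
\end{equation}
If $q^\eps\to q$ tamely on $\R^6$, then $\langle W^\eps(t),q^\eps\rangle\to\int\tr(f(t)q)\,dz$. The same holds after integration in time if $q^\eps\to q$ tamely on $[0,T]\times\R^6$.
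\end{proposition}

\subsection{Second step, the kinetic equation}
Let $\mathcal A$ be the set of pairs $a=(a_+,a_-)$ of compactly supported functions on $[0,T]\times\R^6$ such that
$$a\in W^{1,8},\qquad\nabla_z\nabla_{t,z}a\in L^{5/3},\qquad a(0),\,a(T)\in W^{1,8}(\R^6).$$
They are continuous, since $8>7$. Fix $\varphi\in C_0^\infty(\{|z|<1/2\})$ with integral one and vanishing moments of order one and two. We let $a^\eps$ be the convolution of $a$ in $z$ with $\delta^{-6}\varphi(\cdot/\delta)$. If $a$ is smooth, we also allow the choice $a^\eps=a$. In both cases,
\begin{equation}\label{eq:moll}
a^\eps\to a\quad\text{and}\quad(\delta\partial_z)^\beta a^\eps\to0\quad(\beta\ne0),
\end{equation}
uniformly and in each of the norms which define $\mathcal A$.

In \eqref{def:R} we attach to each constant field $F$ a smooth matrix $R_F(p)$, polynomial in $F$, which is $O(\langle p\rangle^{-5})$ with all its derivatives. Fix $g\in C_0^\infty(\R^3)$ with integral one, and define
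\begin{equation}\label{def:Ceps}
\cC^\eps(t,x_0)=\frac12\left\langle W^\eps(t),\;\delta^{-6}g\Big(\frac{x-x_0}\delta\Big)R_{F(t,x_0)}\Big(\frac p\delta\Big)\right\rangle .
\end{equation}
By \eqref{eq:bound}, these functions are uniformly bounded. Write $X_\pm=\partial_t+V_\pm\cdot\nabla_z$.

\begin{proposition}\label{prop:2}
For $a\in\mathcal A$,
\begin{multline*}
\sum_\pm\Big[\langle\rho_\pm^\eps,a_\pm^\eps\rangle\Big]_0^T=\sum_\pm\int_0^T\langle\rho^\eps_\pm,X_\pm a^\eps_\pm\rangle\,dt+\eps\sum_\pm\int_0^T\!\!\int f_\pm\,Y_\pm\cdot\nabla_za_\pm\,dz\,dt\\
+\eps\int_0^T\!\!\int\cC^\eps(t,x)\,(a_+-a_-)(t,x,0)\,dx\,dt+o(\eps).
\end{multline*}
\end{proposition}

Formula \eqref{def:Ceps} is a second microlocalization on $S$, at the scale $\sqrt\eps$ of \cite{FG}. The technique of expressing in this way the part of a transport equation which is carried by a conical set is found, for scalar potentials, in \cite{FGL}.

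\subsection{Third step, the source}

\begin{proposition}\label{prop:3}
At every regular point, $\cC^\eps\to\cC$.
\end{proposition}

\subsection{Conclusion}
Take $a^\eps=a\in C_0^\infty(\Omega\times\R^3)$ and $T$ large in Proposition~\ref{prop:2}. The left-hand side vanishes. Since $Y_\pm$ is a sum of terms homogeneous in $p$ of degree $-1$ or $-2$, the symbols $\theta_\eps(\Pi_\pm\pm\frac\eps2b\cdot B)\,Y_\pm\cdot\nabla_za_\pm$ converge tamely to $\Pi_\pm Y_\pm\cdot\nabla_za_\pm$. By Proposition~\ref{prop:1}, we may thus replace $f_\pm$ by $\rho_\pm^\eps$ in the second sum on the right. By Proposition~\ref{prop:3} and dominated convergence, we may replace $\cC^\eps$ by $\cC$. What results is \eqref{eq:main}.\qed

\section{The leading term}\label{sec:leading}

If $q\in C_0^\infty$, then $\op_t(q)$ is a semi-classical pseudodifferential operator with principal symbol $q(x,\xi-A(t,x))$, and we use the standard calculus \cite{Zw} freely. Let $C_b^\infty$ be the space of smooth functions bounded with all their derivatives. For ${\sf m}\in C_b^\infty(\R^6)$, replacing $q$ by ${\sf m}(x,i\eps\nabla_p)q$ multiplies the kernel of $\op_t(q)$ by ${\sf m}(\frac{x+y}2,x-y)$.

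\begin{lemma}\label{lem:trace}
If $n_0$ is large enough and ${\sf m}$ stays in a bounded subset of $C_b^\infty$, the trace norm of $\op_t({\sf m}(x,i\eps\nabla_p)q)$ is at most $C\eps^{-3}\|q\|_\eps$.
\end{lemma}

\begin{proof}
The dilation by $\delta$ replaces $\eps$ by $1$, $q$ by $q(\delta\,\cdot)$ and $A$ by $\delta^{-1}A(t,\delta\,\cdot)$. The derivatives of positive order of the new potential are uniformly bounded, so we may assume $\eps=1$. By a partition of unity, we may assume that $q$ is supported in a unit ball. Conjugating by a translation and a plane wave, we may further assume that this ball is centered at $0$ and that $A(t,0)=0$. Each Schwartz seminorm of the kernel is then bounded by finitely many norms $\|\partial^\alpha q\|_{L^1}$. Finitely many of these seminorms control the trace norm.
\end{proof}

\begin{lemma}\label{lem:vol}
Fix a bounded set of initial points and a bounded time interval. For $r\le1$, the points whose trajectory meets $\{|p|\le r\}$ during this interval have measure at most $Cr^2$.
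\end{lemma}

\begin{proof}
The initial points with $|p|\le2r$ have measure $O(r^3)$. Since $V_\pm$ is bounded, any other trajectory which reaches $|p|=r$ spends a time at least $r/C$ in the shell $r<|p|<2r$. Since $V_\pm$ is divergence free, the integral over the initial points of the time spent in the shell is $O(r^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
For $\chi\in C_0^\infty(\cO_\pm(t))$ we have the Egorov theorem for a simple eigenvalue,
$$U(0,t)\op_t(\chi\Pi_\pm)U(t,0)=\op_0\big((\chi\circ\Phi_\pm^{t,0})\Pi_\pm\big)+O(\eps)$$
in operator norm. (It follows from the algebraic identity \eqref{eq:order0} below, applied to $a_\pm(s)=\chi\circ\Phi_\pm^{t,s}$ and $a_\mp=0$.) Use it for $\chi$ and for $\chi f_\pm(t)$. Together with \eqref{H1}, this gives \eqref{eq:normconv}.

Let $q'\in C_0^\infty(\cO_+(t)\cap\cO_-(t))$ be a matrix symbol, and let $\chi\in C_0^\infty(\cO_+(t)\cap\cO_-(t))$ equal $1$ near its support. The trace norm of $(1-\op_t(\chi))\op_t(q')$ is $o(\eps^{-3})$. Hence, by \eqref{eq:normconv},
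$$\langle W^\eps(t),q'\rangle=(2\pi\eps)^3\Tr\left(\op_t(\chi f(t))\op_t(q')\right)+o(1)=\int\tr(f(t)q')\,dz+o(1).$$
By Lemma~\ref{lem:vol}, such symbols $q'$ are dense in $L^1$. If $q^\eps\to q$ tamely, then $\limsup\|q^\eps-q'\|_\eps\le\|q-q'\|_{L^1}$, and \eqref{eq:bound} gives the claim at fixed time. The integrated version follows by dominated convergence for a fixed smooth symbol, and then by the same density argument.
\end{proof}

\section{The kinetic equation}\label{sec:kinetic}

\subsection{The equation on symbols}
Define $L^\eps$ by
$$\op_t(L^\eps q)=\partial_t\op_t(q)+\frac i\eps[\sigma\cdot\hat p+\phi,\op_t(q)],$$
so that $\frac d{dt}\langle W^\eps,q\rangle=\langle W^\eps,L^\eps q\rangle$. We recall the computation of $L^\eps$, which goes back to \cite{BGR}. Put $r=i\eps\nabla_p$. Differentiating the kernel, one finds that $\hat p\,\op_t(q)$ and $\op_t(q)\hat p$ have symbols $({\bf P}-\frac{i\eps}2{\bf D})q$ and $({\bf P}+\frac{i\eps}2{\bf D})q$, and that $\partial_t\op_t(q)+\frac i\eps[\phi,\op_t(q)]$ has symbol ${\bf D}_tq$. Here
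\begin{gather*}
{\bf P}=p+\int_{-1/2}^{1/2}s\,r\times B(t,x+sr)\,ds,\qquad{\bf D}=\nabla_x+\int_{-1/2}^{1/2}B(t,x+sr)\,ds\times\nabla_p,\\
{\bf D}_t=\partial_t+\int_{-1/2}^{1/2}E(t,x+sr)\,ds\cdot\nabla_p .
\end{gather*}
For $q=q_0+{\bf q}\cdot\sigma$, it follows that
$$L^\eps q={\bf D}_tq_0+{\bf D}\cdot{\bf q}+\Big({\bf D}_t{\bf q}+{\bf D}q_0-\frac2\eps{\bf P}\times{\bf q}\Big)\cdot\sigma .$$
Set $D_t=\partial_t+E\cdot\nabla_p$ and $D=\nabla_x+B\times\nabla_p$. Taylor's formula in $r$ gives
\begin{equation}\label{eq:Lexp}
L^\eps=L_0+\eps L_1+\eps^2\sum_{|\beta|=3}{\sf m}_\beta(t,x,i\eps\nabla_p)\partial_p^\beta,
\end{equation}
where the ${\sf m}_\beta$ are $C_b^\infty$ matrices acting on $(q_0,{\bf q})$, and
\begin{align*}
L_0q&=D_tq_0+D\cdot{\bf q}+\Big(D_t{\bf q}+Dq_0-\frac2\eps\,p\times{\bf q}\Big)\cdot\sigma,\\
L_1q&=-\frac16\sum_l\big((\partial_{x_l}B\times\nabla_p)\times\partial_{p_l}{\bf q}\big)\cdot\sigma .
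\end{align*}
Note that $X_\pm=D_t\pm\omega\cdot D$ and $Y_\pm\cdot\nabla_z=w_\pm\cdot D-\nabla_x\mu\cdot\nabla_p$.

\subsection{The test symbols}
Put $m=p/(2|p|^2)$. For any vector $v$, the projection of $v$ on $\omega^\perp$ is $-2p\times(m\times v)$. Define
$${\bf g}=(E\cdot\nabla_p)(E\times b)+B\times\nabla_p(b\cdot B),\qquad{\bf n}=-m\times{\bf g}.$$
We have ${\bf g}\perp\omega$, because $(E\cdot\nabla_p)b\in{\rm span}(E,\omega)$ and $\nabla_p(b\cdot B)\in{\rm span}(B,\omega)$. Hence $2p\times{\bf n}={\bf g}$. For a constant field $F$, we set
\begin{equation}\label{def:R}
N_F(p)=\theta(p)\big(b\cdot B+(\omega+E\times b+{\bf n})\cdot\sigma\big),\qquad R_F=(L_0)_{|\eps=1}N_F .
\end{equation}
The following identities hold for $p\neq0$ and variable fields. They use only ${\rm div}_p\,b=0$, ${\rm div}\,B=0$ and $\partial_tB=-{\rm curl}\,E$.
\begin{gather}
D\cdot\omega=0,\qquad D_t\omega=2p\times(E\times b),\qquad D_t(b\cdot B)+D\cdot(E\times b)=0,\label{id1}\\
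D\times m=-2(b\cdot B)\,\omega,\qquad D\times D=\sum_l(\partial_{x_l}B)\,\partial_{p_l}.\label{id2}
\end{gather}
By \eqref{id1} and the choice of ${\bf n}$, for $|p|\ge2$ we have
$$R_F=(B\times\nabla_p)\cdot{\bf n}+\big((E\cdot\nabla_p){\bf n}\big)\cdot\sigma,$$
which is homogeneous of degree $-5$.

Given $a\in\mathcal A$, we write $a_\pm^\eps=e\pm h$ and ${\bf c}=-m\times De$. Our test symbol is
\begin{align}\label{def:Q}
Q&=e+h\,N_{F(t,x)}(p/\delta)+\eps\,\theta_\eps\,{\bf c}\cdot\sigma\\
&=e+\theta_\eps\Big(\eps h\,b\cdot B+\big(h\omega+\eps(hE\times b+{\bf c})+\eps^2h{\bf n}\big)\cdot\sigma\Big).\nonumber
\end{align}
Below, $\partial^\alpha$ denotes a derivative in $(t,z)$ of order at most one in $t$.

\begin{lemma}\label{lem:LQ}
We have
\begin{multline}\label{eq:LQ}
L^\eps Q=\theta_\eps\sum_\pm(X_\pm a^\eps_\pm)\Big(\Pi_\pm\pm\frac\eps2b\cdot B\Big)+\eps\,\theta_\eps\Big(\sum_\pm(Y_\pm\cdot\nabla_za_\pm^\eps)\Pi_\pm+{\bf t}\cdot\sigma\Big)\\
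+\delta^{-1}h\,R_{F(t,x)}(p/\delta)+{\mathcal R},
\end{multline}
with $\int_0^T|\langle W^\eps,{\mathcal R}\rangle|\,dt=o(\eps)$. The vector ${\bf t}$ is orthogonal to $\omega$. It is a finite sum of terms $s\,\partial^\alpha a_\pm^\eps$ with $|\alpha|\le2$, where $s$ is independent of $\eps$, smooth outside $S$, and homogeneous in $p$. The degree of $s$ is at least $-2$ if $|\alpha|\le1$, and at least $-1$ if $|\alpha|=2$.
\end{lemma}

\begin{proof}
{\bf The region $|p|>2\delta$.} Here $\theta_\eps=1$, and we order $(L_0+\eps L_1)Q$ by the explicit powers of $\eps$. There is no term in $\eps^{-1}$. By \eqref{id1} and the definition of ${\bf c}$, the term of order zero is
\begin{equation}\label{eq:order0}
D_te+\omega\cdot Dh+(D_th+\omega\cdot De)\,\omega\cdot\sigma=\sum_\pm(X_\pm a_\pm^\eps)\Pi_\pm .
\end{equation}
At order $\eps$, the scalar part is $D_t(h\,b\cdot B)+D\cdot(hE\times b)+D\cdot{\bf c}$. By \eqref{id2},
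$$D\cdot{\bf c}=-(D\times m)\cdot De+m\cdot(D\times D)e=2(b\cdot B)\,\omega\cdot De-\nabla_x\mu\cdot\nabla_pe .$$
In view of \eqref{id1}, the scalar part therefore equals
\begin{equation}\label{eq:scal}
(b\cdot B)(D_th+\omega\cdot De)+\Big[(b\cdot B)\,\omega\cdot De+(E\times b)\cdot Dh-\nabla_x\mu\cdot\nabla_pe\Big].
\end{equation}
The vector part at order $\eps$ is
\begin{equation}\label{eq:vec}
D_t(hE\times b)+D_t{\bf c}+D(h\,b\cdot B)-h{\bf g}+{\bf l},\qquad\text{where }\;{\bf l}\cdot\sigma=L_1(h\,\omega\cdot\sigma).
\end{equation}
We compute its component along $\omega$. Since $E\times b$ and ${\bf c}$ are orthogonal to $\omega$,
$$\omega\cdot D_t(hE\times b)=-h\,(E\times b)\cdot D_t\omega=0,\qquad\omega\cdot D_t{\bf c}=-{\bf c}\cdot D_t\omega=(E\times b)\cdot De .$$
Next, $\omega\cdot D(h\,b\cdot B)=(b\cdot B)\,\omega\cdot Dh+h\,\omega\cdot\nabla_x(b\cdot B)$. Finally, summing over repeated indices and using ${\rm div}\,B=0$,
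\begin{align*}
\omega\cdot{\bf l}&=-\frac16\,\partial_{x_l}B_k\Big(\omega_i\,\partial_{p_i}\partial_{p_l}(h\omega_k)-\omega_k\,\partial_{p_l}\partial_{p_i}(h\omega_i)\Big)\\
&=\frac{\omega_k\,\partial_{x_l}B_k}{2|p|}\Big(\partial_{p_l}h-\frac{\omega_l}{|p|}h\Big)=-\nabla_x\mu\cdot\nabla_ph-h\,\omega\cdot\nabla_x(b\cdot B).
\end{align*}
The component of \eqref{eq:vec} along $\omega$ is thus
\begin{equation}\label{eq:long}
(b\cdot B)\,\omega\cdot Dh+(E\times b)\cdot De-\nabla_x\mu\cdot\nabla_ph .
\end{equation}
The bracket in \eqref{eq:scal}, plus or minus \eqref{eq:long}, is $Y_\pm\cdot\nabla_za^\eps_\pm$. The first term of \eqref{eq:scal} is the term of order $\eps$ in the first sum of \eqref{eq:LQ}. We define ${\bf t}$ as the projection of \eqref{eq:vec} on $\omega^\perp$. It has the stated form, because $-h{\bf g}$ cancels the only terms of degree $-3$.

\smallskip

{\bf The remainder.} Let $\cS^{-j}$ be the class of $\eps$-dependent smooth functions such that, on bounded sets,
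$$|\partial_{t,x}^\alpha\partial_p^\beta s|\le C_{\alpha\beta}(|p|+\delta)^{-j-|\beta|}.$$
Then $\delta\cS^{-j-1}\subset\cS^{-j}\subset\cS^{-j-1}$. We call {\it negligible} a finite sum of terms
$$\eps\delta\,s\,(\delta\partial_z)^\beta\partial^\alpha a_\pm^\eps,\qquad\text{with }\;|\alpha|\le1,\;s\in\cS^{-3},\quad\text{or}\quad|\alpha|=2,\;s\in\cS^{-2}.$$
This class is stable under $\delta\partial_z$. By H\"older's inequality and \eqref{eq:moll}, a negligible symbol $q$ satisfies
\begin{equation}\label{eq:negl}
\int_0^T\|q\|_\eps\,dt\le C\eps\delta\left(\|(|p|+\delta)^{-3}\|_{L^{8/7}(\R^3)}+\|(|p|+\delta)^{-2}\|_{L^{5/2}(\R^3)}\right)\le C\eps\,\delta^{1/5}.
\end{equation}

In \eqref{def:Q}, the coefficient of $h$ is in $\cS^0$ and those of $\nabla_ze$ are in $\eps\cS^{-1}$. By the Leibniz rule, $\eps^2\partial_p^\beta Q$ is negligible for $|\beta|=3$. Lemma~\ref{lem:trace} then takes care of the last term of \eqref{eq:Lexp}. Let ${\mathcal R}'$ be the remainder in \eqref{eq:LQ} when $L^\eps$ is replaced by $L_0+\eps L_1$. It remains to see that ${\mathcal R}'$ is negligible.

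The terms of $L_0(hN_F(p/\delta))$ in which no derivative falls on $h$ or on $F$ add up to $\delta^{-1}hR_F(p/\delta)$. Hence ${\mathcal R}'$ is a sum of terms $s\,\partial^\alpha a^\eps_\pm$, with $s\in\cS^0$ if $|\alpha|\le1$, $s\in\eps\cS^{-1}$ if $|\alpha|=2$, and $s\in\eps^2\cS^{-1}$ if $|\alpha|=3$. Multiplied by $1-\theta(p/2\delta)$, which lies in $\delta^j\cS^{-j}$ for all $j$, these terms are negligible. For $|p|>2\delta$, the computation above leaves only terms of order $\eps^2$ and $\eps^3$. Their coefficients are in $\eps^2\cS^{-4}$ if $|\alpha|\le1$, in $\eps^2\cS^{-2}$ if $|\alpha|=2$, and in $\eps^2\cS^{-1}$ if $|\alpha|=3$. So $\theta(p/2\delta){\mathcal R}'$ is negligible too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:2}}
We pair \eqref{eq:LQ} with $W^\eps$ and integrate in time. The first term gives $\sum_\pm\int\langle\rho_\pm^\eps,X_\pm a_\pm^\eps\rangle dt$.

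The second term, divided by $\eps$, converges tamely. This follows from \eqref{eq:moll}, since $|p|^{-2}\in L_{\rm loc}^{8/7}$ and $|p|^{-1}\in L_{\rm loc}^{5/2}$. As ${\bf t}\perp\omega$, we have $\tr(f\,{\bf t}\cdot\sigma)=0$. By Proposition~\ref{prop:1}, this term contributes $\eps\sum_\pm\iint f_\pm Y_\pm\cdot\nabla_za_\pm+o(\eps)$.

The third term is $\eps\,\delta^{-3}hR_{F(t,x)}(p/\delta)$. Its difference with
$$\frac\eps2\int(a_+-a_-)(t,x_0,0)\;\delta^{-6}g\Big(\frac{x-x_0}\delta\Big)R_{F(t,x_0)}\Big(\frac p\delta\Big)\,dx_0$$
is $o(\eps)$ for the norm $\|\cdot\|_\eps$, uniformly in $t$. Indeed $a$ and $F$ are uniformly continuous, \eqref{eq:moll} holds uniformly, and $R_F$ is integrable with all its derivatives. This produces the integral of $\cC^\eps$.

Finally, at $t=0$ and $t=T$,
$$\frac1\eps\Big(Q-\theta_\eps\sum_\pm a_\pm^\eps\big(\Pi_\pm\pm\tfrac\eps2b\cdot B\big)\Big)=\frac{1-\theta_\eps}\eps\,e+\theta_\eps\,(hE\times b+{\bf c}+\eps h{\bf n})\cdot\sigma$$
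converges tamely to a symbol ${\bf q}\cdot\sigma$ with ${\bf q}\perp\omega$. By Proposition~\ref{prop:1}, we get $\langle W^\eps,Q\rangle=\sum_\pm\langle\rho_\pm^\eps,a_\pm^\eps\rangle+o(\eps)$ at these two times.\qed

\section{The source term}\label{sec:source}

A constant field with $\cE>0$ is mapped by a proper orthochronous Lorentz transformation to the {\it parallel field} $E=\cE{\bf e}_3$, $B=\cB{\bf e}_3$ (see \cite[\S25]{LL}). Consider the Lorentz force matrix
$${\mathbb F}(t,x)=(E\cdot x,\;tE+x\times B).$$
One reads off in the parallel frame that ${\mathbb F}$ has exactly two causal eigenlines. They are null, and their eigenvalues $\pm\cE$ are simple. We denote them by $\R(1,v_\pm)$, so that
\begin{equation}\label{eq:v}
|v_\pm|=1,\qquad E\cdot v_\pm=\pm\cE,\qquad E+v_\pm\times B=\pm\cE v_\pm .
\end{equation}
The vectors $v_+\ne v_-$ depend smoothly on $F$ in $\{\cE>0\}$. Set
$$G(v)=\sigma\cdot(E+v\times B)-E\cdot v,\qquad\text{so that}\quad G(v_\pm)=\pm\cE(\sigma\cdot v_\pm-1).$$
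Then {\it $G(v)$ is invertible for $|v|\le1$, $v\ne v_\pm$}. Indeed, $\det G(v)=0$ means that ${\mathbb F}(1,v)$ is null or zero. This vector is Lorentz orthogonal to the causal vector $(1,v)$, so it is then proportional to $(1,v)$.

\subsection{Wave packets issued from the crossing}
In this subsection and the next one, $\eps=1$. Let the field be $\kappa$-Lipschitz, with $\kappa\le1$ and $A(0,0)=0$. Let $F_0=(E_0,B_0)$ be its value at the origin, assume that $\cE>0$ for $F_0$, and let $v_\pm$ and $G$ refer to $F_0$. Choose $g_\pm\in C_0^\infty(\R^3)$, real-valued, equal to $1$ near $v_\pm$ and to $0$ near $v_\mp$.

\begin{lemma}\label{lem:packet}
Let $u$ solve \eqref{eq:weyl} with $u(0)=u_0\in C_0^\infty$. For $|t|\ge1$, set $u_\pm=g_\pm(x/t)u$ and $r(t)=|t|^{-1}+\kappa|t|$. For every neighborhood ${\mathcal V}$ of $\{v_+,v_-\}$,
\begin{equation}\label{eq:leak}
\|{\bf 1}_{x/t\notin{\mathcal V}}\,u(t)\|\le C_{\mathcal V}\,r(t),\qquad\Big|\frac d{dt}(u_\pm,u)\Big|\le C\,\frac{r(t)^2}{|t|}.
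\end{equation}
Moreover, as $r(t)\to0$,
\begin{equation}\label{eq:conc}
\|u-u_+-u_-\|+\Big\|\Big(\frac xt-v_\pm\Big)u_\pm\Big\|+\Big\|\Big(\frac{\hat p}t\mp\cE v_\pm\Big)u_\pm\Big\|+\|(\sigma\cdot v_\pm-1)u_\pm\|\to0 .
\end{equation}
For given $u_0$ and a given bound on $\nabla A$, these estimates are uniform in $\kappa$ and locally uniform in $F_0$.
\end{lemma}

\begin{proof}
By finite speed of propagation, $|x|\le|t|+C$ on the support of $u(t)$. The Heisenberg derivatives of $x$, $\hat p$ and $\sigma\cdot\hat p$ are $\sigma$, $E+\sigma\times B$ and $\sigma\cdot E$. Hence those of
$$M=\hat p-tE_0-x\times B_0,\qquad M_0=\sigma\cdot\hat p-E_0\cdot x$$
are $O(\kappa(1+|t|))$ on that support. By Duhamel's formula, $\|Mu\|+\|M_0u\|\le C(1+\kappa t^2)$. Since $M_0-\sigma\cdot M=t\,G(x/t)$, we obtain
\begin{equation}\label{eq:MG}
\|t^{-1}Mu(t)\|+\|G(x/t)u(t)\|\le Cr(t).
\end{equation}
For large $|t|$, the matrix $G(x/t)$ has a bounded inverse on the part of the support where $x/t\notin\mathcal V$. This gives the first estimate in \eqref{eq:leak}, which is trivial for bounded $t$. The second one follows, because the Heisenberg derivative of $g_\pm(x/t)$ is $t^{-1}(\sigma-x/t)\cdot\nabla g_\pm(x/t)$, and $\nabla g_\pm$ vanishes near $v_+$ and $v_-$. As $\mathcal V$ is arbitrary, the first two terms of \eqref{eq:conc} tend to $0$. The last two then tend to $0$ by \eqref{eq:MG} and \eqref{eq:v}.
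\end{proof}

\subsection{Constant fields}
Let the potentials be linear, so that $\kappa=0$. For $u_0\in C_0^\infty$, the derivative of $U(0,t)g_\pm(x/t)U(t,0)u_0$ is $O(t^{-2})$, by \eqref{eq:leak}. Therefore the strong limits
$$P_\pm^\out=\lim_{t\to+\infty}U(0,t)g_\pm(x/t)U(t,0),\qquad P_\pm^\inn=\lim_{t\to-\infty}U(0,t)g_\mp(x/t)U(t,0)$$
exist. By \eqref{eq:leak} again, they do not depend on $g_\pm$, and they form two pairs of complementary orthogonal projectors. Let $Z=\op_0(g(x)R_F(p))$, which is of trace class.

\begin{lemma}\label{lem:const}
For all real numbers $f_\pm^\inn$, we have $4\pi^3\,\Tr\big(Z(f_+^\inn P_+^\inn+f_-^\inn P_-^\inn)\big)=\cC$, with $\cC$ given by \eqref{def:C}.
\end{lemma}

\begin{proof}
The statement is gauge invariant. In the gauge $\phi=0$, $A=\frac12B\times x-tE$, the operator $Z$ is continuous in $F$ for the trace norm. The projectors are strongly continuous on $\{\cE>0\}$, since the limits above are locally uniform in $F$. We may therefore assume that $E\cdot B\ne0$.

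\smallskip

{\bf Averaging over translations.} We identify $L^2$ with the space of solutions. For $y\in\R^{1+3}$, the magnetic translation
$$(T_yu)(t,x)={\rm e}^{-i(A(y)\cdot x-\phi(y)t)}\,u((t,x)+y)$$
is a unitary operator on this space. Let $u_0\in C_0^\infty$. By gauge covariance,
$$(ZT_{(t,x_0)}u,T_{(t,x_0)}u)=\big(\op_t(g(x-x_0)R_F)u(t),u(t)\big).$$
Since $L^\eps=L_0$ for constant fields, the integral of this quantity over $x_0$ is
$$(\op_t(R_F)u(t),u(t))=\frac d{dt}(\op_t(N_F)u(t),u(t)).$$
Put $k_\pm=\pm\cE v_\pm$. The symbol $N_F$ is bounded, and its derivatives of positive order are $O(\langle p\rangle^{-1})$. So we can write $N_F(p)-N_F(tk_\pm)=c_t(p)\cdot(p/t-k_\pm)$, with $c_t$ bounded in $C_b^\infty$ for $|t|\ge1$. The Calder\'on--Vaillancourt theorem and \eqref{eq:conc} give, as $|t|\to\infty$,
$$\op_t(N_F)u_\pm=N_F(tk_\pm)u_\pm+o(1)=\pm\,{\rm sgn}(t)\,u_\pm+o(1).$$
Consequently,
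\begin{equation}\label{eq:average}
\int_\R\int_{\R^3}(ZT_{(t,x_0)}u,T_{(t,x_0)}u)\,dx_0\,dt=2\big((P_+^\out-P_+^\inn)u,u\big).
\end{equation}

\smallskip

{\bf Change of frame.} The Weyl equation is Lorentz covariant, and the current $j=(|u|^2,u^*\sigma u)$ is a conserved four-vector. The passage to the parallel frame thus defines a unitary map between the spaces of solutions. It preserves $dy$ and intertwines the magnetic translations, up to phases. It also intertwines the four projectors. To see this, note that $(u_\pm(s),u(s))$ is the flux of $g_\pm(x/t)j$ through $\{t=s\}$. In the new coordinates $(t',x')$, and near the closed light cone, $g_\pm(x/t)$ is a function of $x'/t'$ of the same type. The part of the support of $u$ between $\{t=s\}$ and $\{t'=s\}$ lies in $|s|/C\le|t|\le C|s|$. By the divergence theorem and \eqref{eq:leak}, the fluxes through these two hyperplanes differ by $O(s^{-2})$.

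\smallskip

{\bf The parallel field.} Take $\phi=0$ and $A=(0,\cB x_1,-\cE t)$. After a Fourier transform in $(x_2,x_3)$, use the variables $s=t+k_3/\cE$ and $\zeta=x_1-k_2/\cB$. The equation becomes
\begin{equation}\label{eq:LZ}
i\partial_sw=(\cE s\,\sigma_3+H_\perp)w,\qquad H_\perp=-i\sigma_1\partial_\zeta-\cB\zeta\sigma_2 .
\end{equation}
The space of solutions is therefore $L^2(\R^2_k)\otimes\cK$, where $\cK$ is the space of $L^2$ solutions of \eqref{eq:LZ}. The operators $T_y$ act only on the first factor, by modulations and by the translations of vector $(\cB y_1,-\cE y_0)$. Moyal's identity for the Schr\"odinger representation \cite{Fo} then gives
$$\int_{\R^4}T_y^*ZT_y\,dy=\frac{4\pi^2}{\cE|\cB|}\;1\otimes\Tr_{L^2(\R^2)}Z,$$
where the matrix elements converge absolutely. (For $Z$ of rank one this is the identity itself, and the general case follows by summation.) Comparing with \eqref{eq:average}, we find that $P_+^\out-P_+^\inn$ acts on $\cK$ as a trace class operator, and that for any bounded operator $X$ on $\cK$,
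\begin{equation}\label{eq:partial}
4\pi^3\,\Tr\big(Z(1\otimes X)\big)=2\pi\cE|\cB|\;\Tr_\cK\big((P_+^\out-P_+^\inn)X\big).
\end{equation}

Here $v_\pm=\pm{\bf e}_3$. By \eqref{eq:conc}, the limit of $U(0,t)\sigma_3U(t,0)$ is $P_+^\out-P_-^\out$ at $+\infty$ and $P_-^\inn-P_+^\inn$ at $-\infty$. The eigenspaces of $H_\perp^2=-\partial_\zeta^2+\cB^2\zeta^2-\cB\sigma_3$, with eigenvalues $2n|\cB|$ for $n\ge0$, split $\cK$ into invariant subspaces $\cK_n$.

The space $\cK_0$ has dimension one, and $\sigma_3={\rm sgn}\,\cB$ on it. For $n\ge1$, the space $\cK_n$ has dimension two, and \eqref{eq:LZ} reduces to
$$i\partial_sw=(\cE s\,\sigma_3+\lambda\sigma_1)w,\qquad\lambda^2=2n|\cB|.$$
The Landau--Zener formula \cite{Ze} states that $|w_1|$ and $|w_2|$ have limits at $\pm\infty$, and that a normalized solution with $|w_j(-\infty)|=1$ satisfies $|w_j(+\infty)|^2={\rm e}^{-\pi\lambda^2/\cE}$. In particular, the four projectors act on $\cK$ only, and they preserve each $\cK_n$.

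Take $X=f_+^\inn P_+^\inn+f_-^\inn P_-^\inn$ in \eqref{eq:partial}. The trace over $\cK_0$ is $f_-^\inn$ if $\cB>0$, and $-f_+^\inn$ if $\cB<0$. The trace over $\cK_n$ is ${\rm e}^{-2\pi n|\cB|/\cE}(f_-^\inn-f_+^\inn)$. The sum is
$$\frac{{\rm sgn}\,\cB}2\,(f_+^\inn+f_-^\inn)+\frac12\coth\Big(\frac{\pi|\cB|}\cE\Big)(f_-^\inn-f_+^\inn).$$
Since $\cE\cB=E\cdot B$, the lemma follows.
\end{proof}

\subsection{Variable fields}
We now prove Proposition~\ref{prop:3}. Let $(t_0,x_0)$ be a regular point. After a gauge transformation, the potentials vanish there. We write
$$\psi^\eps(t,x)=\delta^{-3/2}u^\eps\Big(\frac{t-t_0}\delta,\frac{x-x_0}\delta\Big).$$
Then $u^\eps$ solves \eqref{eq:weyl} with $\eps=1$, for a field whose Lipschitz constant is $\kappa=O(\delta)$. The rescaled potentials converge in $C^\infty_{\rm loc}$ to linear potentials for the constant field $F(t_0,x_0)$.

Let $\widetilde\gamma^\eps$ be the operator $\gamma^\eps(t_0)$ in the new variables. Then $\cC^\eps(t_0,x_0)=4\pi^3\Tr(\widetilde\gamma^\eps Z^\eps)$, where $Z^\eps$ is the quantization of $g(x)R_F(p)$ with the rescaled potential. We have $Z^\eps\to Z$ in trace norm. Indeed, for a compactly supported symbol the kernels converge in the Schwartz space, and Lemma~\ref{lem:trace} controls the tail. By Lemma~\ref{lem:const}, it is enough to show that $\widetilde\gamma^\eps$ converges weakly to $\sum_\pm f^\inn_\pm P_\pm^\inn$. In other words, if $u^\eps(0)=u_0\in C_0^\infty$, we must prove that
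\begin{equation}\label{eq:goal}
(\gamma^\eps(t_0)\psi^\eps(t_0),\psi^\eps(t_0))\longrightarrow\sum_\pm f_\pm^\inn\,(P_\pm^\inn u_0,u_0).
\end{equation}

The left-hand side does not change if $t_0$ is replaced by $t_1=t_0-\eta$. We use the sign $\approx$ when the difference tends to $0$ as $\eps\to0$ and then $\eta\to0^+$. Set
$$\psi^\eps_\pm=g_\mp\Big(\frac{x_0-x}\eta\Big)\psi^\eps(t_1),\qquad z_\pm(\eta)=(x_0-\eta v_\mp,\;\pm\eta\,\cE v_\mp).$$
At the rescaled time $-\eta/\delta$ we have $r\le\delta/\eta+C\eta$. Thus \eqref{eq:conc} gives
\begin{equation}\label{eq:approx}
\psi^\eps(t_1)\approx\psi_+^\eps+\psi_-^\eps,\qquad\eta^{-1}\big((x,\hat p)-z_\pm(\eta)\big)\psi_\pm^\eps\approx0,\qquad(\sigma\cdot v_\mp-1)\psi_\pm^\eps\approx0 .
\end{equation}
For fixed $s_0$, Duhamel's formula shows that $u^\eps(-s_0)$ converges in $L^2$ to the solution for the constant field. The integral of $r(s)^2/|s|$ over $[-\eta/\delta,-s_0]$ is $O(s_0^{-2}+\eta^2)$. Using \eqref{eq:leak} and letting $s_0\to\infty$, we obtain
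\begin{equation}\label{eq:masses}
(\psi_\pm^\eps,\psi^\eps(t_1))\approx(P_\pm^\inn u_0,u_0).
\end{equation}

By Lemma~\ref{lem:ray} below and the regularity of $(t_0,x_0)$, there is $c_0>0$ such that, for small $\eta$, the ball of center $z_\pm(\eta)$ and radius $c_0\eta$ lies in $\cO_\pm(t_1)$. Moreover, $f_\pm(t_1)\to f_\pm^\inn$ uniformly on this ball as $\eta\to0$. Take $\chi\in C_0^\infty(\{|z|<c_0\})$ with $\chi(0)=1$, and let $\chi_\pm=\chi((z-z_\pm(\eta))/\eta)$. At $z_\pm(\eta)$ we have $\Pi_\pm=\frac12(1+\sigma\cdot v_\mp)$. Hence, for all $z$ and all $w\in\C^2$,
$$|(1-\chi_\pm\Pi_\pm)w|\le C\eta^{-1}|z-z_\pm(\eta)|\,|w|+|(\sigma\cdot v_\mp-1)w|.$$
For fixed $\eta$, the families $x\psi^\eps_\pm$ and $\hat p\psi^\eps_\pm$ are bounded in $L^2$, so the matrix-valued Wigner measures of $\psi_\pm^\eps$ lose no mass. Integrating the square of the last inequality against these measures and using \eqref{eq:approx}, we get $\psi_\pm^\eps\approx\op_{t_1}(\chi_\pm\Pi_\pm)\psi^\eps_\pm$. Now \eqref{eq:normconv} yields
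$$\gamma^\eps(t_1)\psi_\pm^\eps\approx\op_{t_1}\big(\chi_\pm f_\pm(t_1)\Pi_\pm\big)\psi_\pm^\eps\approx f_\pm^\inn\,\psi_\pm^\eps .$$
Together with \eqref{eq:approx} and \eqref{eq:masses}, this proves \eqref{eq:goal}.\qed

\section{The classical flow}\label{sec:flow}

The substitution $(p,F)\mapsto(-p,-F)$ exchanges the two modes, and it exchanges $v_+$ with $v_-$. We therefore give the proofs for the mode $+$ and drop the index of $V$, $\Phi$ and $a$.

\subsection{Trajectories close to the crossing}
Let $K$ be a compact subset of $\{\cE>0\}$, and consider a trajectory with $(t,x(t))\in K$. With $v_\pm$ evaluated at $(t,x(t))$, we set
\begin{gather*}
p_\pm=|p|-v_\pm\cdot p=\tfrac12|p|\,|\omega-v_\pm|^2,\\
I=p_--p_+=(v_+-v_-)\cdot p,\qquad J=2\sqrt{p_+p_-}=|p|\,|\omega-v_+|\,|\omega-v_-| .
\end{gather*}
By \eqref{eq:v}, we have $\dot p_\pm=\mp\cE p_\pm/|p|-\dot v_\pm\cdot p$. Since $\dot v_\pm\perp v_\pm$, the last term is $O(|p|\,|\omega-v_\pm|)$. Also $p_++p_-\ge c|p|$, and $|p|\dot\omega$ is a smooth function of $(t,x,\omega)$ which vanishes for $\omega=v_\pm$. It follows that there are $r_0,c,C>0$ such that, as long as $|p|\le r_0$,
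\begin{equation}\label{eq:IJ}
\dot I\ge c,\qquad|\dot J|\le C|p|\ \text{ a.e.},\qquad|\dot\omega|\le C\,J/|p|^2 .
\end{equation}

\begin{lemma}\label{lem:deriv}
Consider a trajectory which stays above $K$ between the times $s$ and $t$, and let $\ell$ be the minimum of $\min(1,|p|)$ along it. For every $\nu>0$, at its initial point,
$$|\nabla_z\Phi^{t,s}|\le C_\nu\,\ell^{-\nu},\qquad|\nabla_z^2\Phi^{t,s}|\le C_\nu\,\ell^{-1-\nu}.$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:BV}
\int\frac{d\tau}{|p(\tau)|}\le C(1+|\log\ell|),\qquad\int|\dot\omega|\,d\tau\le C .
\end{equation}
As $\dot p$ is bounded, only a bounded number of components of $\{\tau:|p(\tau)|<r_0\}$ reach $|p|<r_0/2$, and it is enough to consider one of them. Let $|p|$ attain its minimum $p_*$ there at $\tau_*$. By \eqref{eq:IJ},
$$c|\tau-\tau_*|\le|I(\tau)-I(\tau_*)|\le4|p(\tau)|.$$
So $|p(\tau)|$ is comparable to $p_*+|\tau-\tau_*|$. Next, $J(\tau)\le4p_*+C|p(\tau)|^2$, whence $|\dot\omega|\le C+Cp_*/|p|^2$. This gives \eqref{eq:BV}.

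We have $\nabla_zV=|p|^{-1}{\mathbb M}+O(1)$, where ${\mathbb M}(y,k)=(k^\perp,k^\perp\times B)$ and $k^\perp$ is the projection of $k$ on $\omega^\perp$. This matrix is block triangular, with eigenvalues $0$ and $\pm i\,\omega\cdot B$. It is bounded and its spectrum is imaginary, so $\|{\rm e}^{\lambda{\mathbb M}}\|\le C_\nu{\rm e}^{\nu|\lambda|}$ for real $\lambda$, uniformly. By \eqref{eq:BV}, the total variation of ${\mathbb M}$ along the trajectory is bounded. We can thus cut the time interval into pieces on which ${\mathbb M}$ oscillates by less than $\nu/C_\nu$, and their number is bounded in terms of $\nu$. We freeze ${\mathbb M}$ on each piece and apply Gronwall's lemma. The linearized flow between any two times is then bounded by
$$C'_\nu\exp\Big(2\nu\int\frac{d\tau}{|p|}\Big)\le C''_\nu\,\ell^{-C\nu}.$$
Since $\nu$ is arbitrary, the first estimate follows. The second one follows from Duhamel's formula, because $|\nabla_z^2V|\le C(1+|p|^{-2})$ and $\int|p|^{-2}d\tau\le\ell^{-1}\int|p|^{-1}d\tau$.
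\end{proof}

\subsection{The incoming rays}

\begin{lemma}\label{lem:ray}
Assume $\cE(t_0,x_0)>0$. There are $\tau_0,c_0>0$ with the following properties. Each mode has a unique incoming ray, and it is defined on $[t_0-\tau_0,t_0)$. For small $\eta$, the map $\Phi_\pm^{t_0-\tau_0,t_0-\eta}$ is defined on the ball of center $z_\pm(\eta)$ and radius $c_0\eta$. As $\eta\to0$, the image of this ball shrinks to the position of the ray at time $t_0-\tau_0$.
\end{lemma}

\begin{proof}
Let $K$ be a small neighborhood of $(t_0,x_0)$. For small $\tau_0$, all the trajectories considered below stay above $K$ and satisfy $|p|\le r_0$. Since $(v_+-v_-)\cdot v_-<0$, we have $I\le-c\eta$ on the ball if $c_0$ is small. By \eqref{eq:IJ}, the backward trajectories from the ball satisfy
\begin{equation}\label{eq:lower}
2|p(t)|\ge-I(t)\ge c(t_0-t).
\end{equation}
They are therefore defined down to $t_0-\tau_0$. By Lemma~\ref{lem:deriv}, the image of the ball has diameter $O(\eta^{1/2})$. By Ascoli's theorem and \eqref{eq:lower}, a sequence of such trajectories converges, as $\eta\to0$, to an incoming ray.

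Conversely, along any incoming ray, $I$ and $J$ tend to $0$. Then \eqref{eq:IJ} gives \eqref{eq:lower} and $J\le C(t_0-t)^2$. Hence $J/|p|\to0$ and, since $I<0$, $\omega\to v_-$. By \eqref{eq:v}, $(\dot x,\dot p)\to(v_-,-\cE v_-)$. At time $t_0-\eta$, the ray is thus at distance $o(\eta)$ from $z_+(\eta)$, so it lies in the ball. This proves uniqueness and the last assertion.
\end{proof}

The constants in \eqref{eq:lower} are locally uniform. By uniqueness and Ascoli's theorem, the rays depend continuously on $(t_0,x_0)$, and on the field in the $C^1$ topology. In particular, regularity is an open condition, and $f_\pm^\inn$ are continuous on the set of regular points.

\subsection{Proof of Proposition~\ref{prop:flow}}
Let $\ell(t,z)$ be the minimum of $\min(1,|p|)$ over $[t,T]$ along the trajectory issued from $z$ at time $t$. We put $\ell=0$ if $z\in S$ or if this trajectory reaches $S$. The sets $\{\ell\ge r\}$ are closed. On the open set $\{\ell>0\}$, the function $\ell$ is locally Lipschitz and $a=a^T\circ\Phi^{T,t}$ is smooth, with bounded support.

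A trajectory which ends in the support of $a^T$ stays above $K$. We apply Lemma~\ref{lem:deriv} and use $\partial_ta=-V\cdot\nabla_za$. With $\nu=1/10$, we obtain, almost everywhere on the support of $a$ in $\{\ell>0\}$,
$$|\nabla_{t,z}a|+|\nabla_{t,z}\ell|\le C\ell^{-\nu},\qquad|\nabla_z\nabla_{t,z}a|\le C\ell^{-1-\nu}.$$
By Lemma~\ref{lem:vol}, $\ell^{-s}$ is locally integrable in $z$ for $s<2$, uniformly in $t$. So these pointwise derivatives of $a$ belong to $L^8$ and $L^{5/3}$ respectively.

They are also the derivatives in the sense of distributions. Indeed, let $\chi_r=\vartheta(\ell/r)$, where $\vartheta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $\chi_ra$ and $\chi_r\nabla a$ are Lipschitz, and Lemma~\ref{lem:vol} gives
$$\int(|a|+|\nabla a|)\,|\nabla\chi_r|\le Cr^{2-1-2\nu}\longrightarrow0\qquad(r\to0).$$
The same argument applies at each fixed time. Continuity follows from the embedding of $W^{1,8}$ in dimension $7$.\qed

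\subsection{Proof of Proposition~\ref{prop:generic}}
By Fubini's theorem, it is enough to show that a fixed point $(t_0,x_0)$ with $t_0>0$ is regular for almost every $\xi=(\xi_n)$. The perturbed electric field at this point has an absolutely continuous law. For fixed $B$, the set of $E$ with $\cE=0$ lies in a plane. Hence $\cE(t_0,x_0)>0$ almost surely.

The space $[-1,1]^\N$ has a countable basis, so we may argue locally in $\xi$. Thus we may assume that there are rational numbers $0<t_1<t_2<t_0$ such that the incoming ray $z(t)$ is defined on $[t_1,t_0)$ for all the $\xi$ considered. We must prove that $z(t_1)\in\cO(t_1)$ almost surely. Let $\Lambda$ be the set of $n$ such that $E_n$ is supported in $(t_1,t_2)$. The point $z(t_2)$ and the set $\cO(t_1)$, which has full measure, do not depend on $(\xi_n)_{n\in\Lambda}$.

First, $\omega$ is almost surely not constant on $[t_1,t_2]$. Indeed, if it is constant, then $x(t)$ is a segment determined by $z(t_2)$, and $E+\omega\times B$ is parallel to $\omega$ along it. Take $n\in\Lambda$ with $E_n\times\omega(t_2)\not\equiv0$. When the other coordinates are fixed, this happens for at most one value of $\xi_n$. A countable union over $n$ proves the claim.

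Suppose now that $\omega$ is not constant. We claim that the vectors
$$\partial_{\xi_n}z(t_1)=-\int_{t_1}^{t_2}\nabla_z\Phi^{t_1,t}(z(t))\,(0,E_n(t))\,dt,\qquad n\in\Lambda,$$
span $\R^6$. A covector which annihilates them yields a solution $(\zeta_x,\zeta_p)$ of $\dot\zeta=-{}^t\nabla_zV\,\zeta$ with $\zeta_p=0$ on $[t_1,t_2]$. The equation then says that $\zeta_x$ is constant and parallel to $\omega(t)$ for all $t$, so $\zeta_x=0$. This proves the claim. Locally in $\xi$, we can therefore choose six coordinates with indices in $\Lambda$ in which $z(t_1)$ is a local diffeomorphism. The preimage of the complement of $\cO(t_1)$ is null for each value of the other coordinates, and Fubini's theorem concludes the proof.\qed

\section{Propagation of the first correction}\label{sec:prop}

To prove Theorem~\ref{theo2}, fix one mode. We apply Proposition~\ref{prop:2} to the pair formed by the function $a$ of Proposition~\ref{prop:flow} in this mode, and by $0$ in the other one. We omit the index, and the superscript $\eps$ on a function denotes its convolution with $\delta^{-6}\varphi(\cdot/\delta)$.

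\subsection{The error due to the regularization}

\begin{lemma}\label{lem:comm}
We have $\int_0^T\langle\rho^\eps,Xa^\eps\rangle\,dt=o(\eps)$.
\end{lemma}

\begin{proof}
Let $u=\nabla_za$. Since $Xa=0$ almost everywhere,
$$Xa^\eps=(V-V^\eps)\cdot u^\eps-\big((V\cdot u)^\eps-V^\eps\cdot u^\eps\big).$$
The factor $\theta_\eps(\Pi_\pm\pm\frac\eps2b\cdot B)$ in \eqref{def:rho} belongs to $\cS^0$ and is supported in $|p|\ge\delta$. There, Taylor's formula and the moment conditions on $\varphi$ show that $V-V^\eps$ satisfies the estimates of $\delta^3\cS^{-3}$. The first term thus gives a negligible symbol, to which \eqref{eq:negl} applies.

For the second term we use a commutator identity of the kind introduced in \cite{CET}. For a function $w$, set $\Delta w=\delta^{-1}(w(z-\delta y)-w(z-\delta y'))$. Then, for every $\beta$,
$$\frac1\eps(\delta\partial_z)^\beta\big((V\cdot u)^\eps-V^\eps\cdot u^\eps\big)=\frac12\iint k_\beta(y,y')\,\Delta V\cdot\Delta u\;dy\,dy',$$
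where $k_\beta=(\partial_y+\partial_{y'})^\beta(\varphi(y)\varphi(y'))$. We have $\nabla_zV\in L_{\rm loc}^{5/2}$, while $u$ has compact support and $\nabla_zu\in L^{5/3}$. So the right-hand side converges in $L^1([0,T]\times\R^6)$ to
$$\frac12\sum_{i,j}\partial_iV\cdot\partial_ju\iint k_\beta(y,y')\,(y-y')_i(y-y')_j\,dy\,dy'.$$
The last integrals vanish: by the moment conditions if $\beta=0$, and by integration by parts otherwise. We conclude by \eqref{eq:bound}.
\end{proof}

\subsection{End of the proof}
Since $a^T$ is smooth, $\|a^\eps(T)-a^T\|_\eps=O(\delta^3)$. Hence
$$\langle\rho^\eps(T),a^\eps(T)\rangle=\langle\rho^\eps(T),a^T\rangle+o(\eps).$$
Since $a(0)\in W^{2,1}$, the moment conditions give $\|a^\eps(0)-a(0)\|_{L^1}=o(\eps)$. Moreover, $a^\eps(0)\to a(0)$ uniformly, with supports in a fixed compact set. The assumption on the data then yields
$$\langle\rho^\eps(0),a^\eps(0)\rangle=\int f^0a(0)\,dz+\eps\int\rho^1a(0)\,dz+o(\eps).$$
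The flow preserves the Lebesgue measure, so $\int f^0a(0)\,dz=\int f(T)a^Tdz$. Finally, $a(t,x,0)$ is supported in $K$, where $\cC^\eps\to\cC$ boundedly and almost everywhere by Proposition~\ref{prop:3}. Inserting these facts and Lemma~\ref{lem:comm} in Proposition~\ref{prop:2} proves Theorem~\ref{theo2}.\qed

\end{document}
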